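\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\DCoh}{D^b_{coh}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\length}{length}
\newcommand{\sExt}{\mathcal{E}\kern-.5pt xt}
\newcommand{\sRHom}{R\mathcal{H}\kern-.5pt om}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
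\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title[Non-existence of phantoms on anti-canonical surfaces]{Non-existence of phantoms on anti-canonical surfaces without very negative rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth projective surface with an effective anti-canonical divisor, possibly reducible or non-reduced, has no phantoms if it contains no smooth rational curve of self-intersection less than $-2$. This covers all rational surfaces with nef anti-canonical class. Without the condition on curves, we prove that a phantom would have nonzero Hochschild cohomology in degree $-1$.
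\end{abstract}

\maketitle

\section{Introduction}

Throughout, varieties are defined over an algebraically closed field $k$ of characteristic zero. A nonzero admissible subcategory of the derived category of a smooth projective variety is called a \emph{phantom} when both its Grothendieck group and its Hochschild homology are zero. Such categories were first found on products of surfaces of general type \cite{GO13} and on Barlow surfaces \cite{BBKS15}. Krah then found one on the blowup of $\bP^2$ at ten general points \cite{Kr24}, and further examples on rational surfaces have followed \cite{MXY25,MXY26,HLSZ26}.

In the other direction, Pirozhkov ruled out phantoms on del Pezzo surfaces \cite{P23}. Borisov and Kemboi ruled them out on a complex surface $X$ with a smooth anti-canonical divisor $E$ for which $\Pic(X)\to\Pic(E)$ is injective \cite{BK24}, and Ma, Xiong and Yang adapted their argument to weak del Pezzo surfaces and certain blowups of them \cite[App.~B]{MXY25}. Borisov and Kemboi conjectured that a surface has no phantoms as soon as $\omega_X$ or $\omega_X^\vee$ has a nonzero section. All the results just quoted concern surfaces with a smooth anti-canonical divisor. The main result of this note allows the divisor to be singular, reducible and non-reduced.

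\begin{thm}[Theorem~\ref{T:main}]\label{T:intro}
Let $X$ be a smooth projective surface with $H^0(X,\omega_X^\vee)\neq 0$. Assume that $C^2\geq -2$ for every smooth rational curve $C\subset X$. Then every nonzero admissible subcategory of $\DCoh(X)$ has nonzero Hochschild homology. In particular, $X$ has no phantoms.
\end{thm}

\begin{rem}
By adjunction, the condition on curves says that $K_X\cdot C\leq 0$ for smooth rational $C$. It holds if some anti-canonical divisor is smooth or integral, so Theorem~\ref{T:intro} contains the theorem of \cite{BK24}. It also holds for every rational surface with $-K_X$ nef, and such a surface has an anti-canonical divisor by Riemann--Roch. This includes all generalized Halphen surfaces of Sakai \cite{S01}. Among them are the surfaces attached to the Painlev\'e differential equations, whose only anti-canonical divisor is non-reduced. For a concrete example, blow up the Hirzebruch surface $\bF_2$ at two general points on each of four fibers. The only anti-canonical divisor is then $2\sigma+F_1+\dots+F_4$, where $\sigma$ is the negative section and the $F_i$ are the strict transforms of the fibers.

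When $X$ is rational, the theorem implies that every exceptional collection of length $\operatorname{rk}K_0(X)$ is full.
\end{rem}

The proofs in \cite{P23,BK24} use the classification of spherical objects on a curve of genus one. We use it only for integral $E$, and reach the other divisors by a purity argument. The vanishing of Hochschild homology allows us to lift the action of $\Pic^0(E)$ to a phantom. From this we construct, on the base of a family of surfaces with $K_X^2=0$, a single function whose invertibility forces a chosen point to lie outside the support of the phantom. The non-integral divisors occur only in codimension two, so this function is a unit. A separate count of lengths then excludes phantoms supported on curves.

We do not know how to remove the condition on curves, so the conjecture of Borisov and Kemboi is not proved in full, and we say nothing about the case $H^0(X,\omega_X)\neq0$. For arbitrary anti-canonical surfaces we obtain the following restriction.

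\begin{thm}[Theorem~\ref{T:negative}]\label{T:intro2}
Let $X$ be a smooth projective surface with $H^0(X,\omega_X^\vee)\neq 0$. Then any phantom $\cB\subset\DCoh(X)$ has $HH^{-1}(\cB)\neq 0$.
\end{thm}

The orthogonal complement of an exceptional collection of positive height has $HH^{-1}=0$ \cite{K15}. Thus the height criterion, which Krah used to detect his phantom, cannot detect one on an anti-canonical surface, and no such surface contains a copy of Krah's phantom.

Section~\ref{S:prelims} collects what we need about supports, restriction to $E$ and deformations. The two theorems are proved in Section~\ref{S:proof}.

\section{Preliminaries}\label{S:prelims}

All functors are derived. Categories carry their standard DG enhancements, and we identify DG functors between categories of perfect complexes with their Fourier--Mukai kernels \cite{T07}.

\subsection{Admissible categories and phantoms}

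Let $X$ be a smooth projective surface and $\cB\subset\DCoh(X)$ an admissible subcategory, meaning that the inclusion has both adjoints. Put $\cA=\cB^\perp$. Then $\DCoh(X)=\langle\cA,\cB\rangle$, so $\RHom(\cB,\cA)=0$ and each object $F$ sits in a functorial triangle
\[
B_F\to F\to A_F\xrightarrow{+},\qquad B_F\in\cB,\quad A_F\in\cA.
\]
For $F=\cO_x$ we write $B_x$ and $A_x$. The functor $\pi\colon F\mapsto B_F$ has a kernel $P\in\DCoh(X\times X)$ \cite[Thm.~7.1]{K11}; that is, $\pi=\Phi_P=q_*(p^*(-)\otimes P)$, where $p,q$ are the two projections. Kuznetsov \cite{K09} proved that
\begin{equation}\label{eq:HH}
HH^\bullet(\cB)=\Ext^\bullet(P,P),\qquad\qquad HH_\bullet(\cB)=0\iff\RHom(P,P\otimes q^*\omega_X)=0.
\end{equation}
By Serre duality on $X\times X$, the last condition is unchanged if $q$ is replaced by $p$.

\begin{defn}
We call $\cB$ \emph{homologically trivial} if $HH_\bullet(\cB)=0$. The case $\cB=0$ is allowed.
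\end{defn}

By \eqref{eq:HH}, this property is preserved by extension of $k$. The Chern character of an object $B\in\cB$ lies in $HH_0(\cB)\subset HH_0(X)$. So if $\cB$ is homologically trivial, then its objects are numerically trivial: $\chi(B,F)=0$ for all $F$. In that case $\cB$ contains no nonzero sheaf, and if $X$ is rational, the objects of $\cB$ have class zero in $K_0(X)$.

The support $\Supp\cB$ is the union of the supports of the objects of $\cB$. It is closed, since it is the support of a classical generator. The next facts are well known; compare \cite[Sect.~6]{P23}.

\begin{lem}\label{L:support}
Let $x\in X$ be a closed point.
\begin{enumerate}
\item[(i)] The conditions $x\notin\Supp\cB$, $\cO_x\in\cA$ and $B_x=0$ are equivalent. If they fail, then $x\in\Supp B_x$.
\item[(ii)] If $x$ is an isolated point of the support of an object of $\cB$, then $x\notin\Supp\cA$ and $\cO_x\in\cB$.
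\end{enumerate}
\end{lem}

\begin{proof}
We have $\RHom(B,\cO_x)=0$ if and only if $x\notin\Supp B$, and $\Hom(B_x,\cO_x)=\Hom(B_x,B_x)$. This gives (i). In (ii), a direct summand $B\in\cB$ of the given object has support $\{x\}$. For $A\in\cA$, the complex $B^\vee\otimes A$ has finite support and no hypercohomology, so it is zero. Hence $x\notin\Supp A$, and $\cO_x\in{}^\perp\cA=\cB$.
\end{proof}

\subsection{Restriction to an anti-canonical divisor}

Let $j\colon E\hookrightarrow X$ be a nonzero effective anti-canonical divisor. Since $\cO_X(-E)\cong\omega_X$, for any $F,G\in\DCoh(X)$ there is a triangle
\begin{equation}\label{eq:restriction}
\RHom(F,G\otimes\omega_X)\to\RHom(F,G)\to\RHom_E(j^*F,j^*G)\xrightarrow{+}.
\end{equation}
We need the following result of Pirozhkov, which builds on work of Addington \cite{A16}.

\begin{thm}[{\cite[Thm.~3.2, Cor.~3.6]{P23}}]\label{T:twist}
For any admissible $\cB\subset\DCoh(X)$ there is an autoequivalence $T$ of $\Perf(E)$ with triangles $j^*B_{j_*F}\to F\to T(F)\xrightarrow{+}$ for all $F\in\Perf(E)$.
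\end{thm}

If $X$ is rational, then $H^0(\cO_E)$ and $H^1(\cO_E)$ are one-dimensional. So $\Pic^0(E)$ is a smooth connected algebraic group of dimension one, and there is a Poincar\'e bundle on $E\times\Pic^0(E)$. The points of $\Pic^0(E)$ are the line bundles of degree zero on every irreducible component of $E$ \cite[Sect.~9.2, Cor.~13]{BLR90}. None of this requires $E$ to be reduced.

\subsection{Deformations}

In this subsection $(R,\fm)$ is a complete Noetherian local $k$-algebra with residue field $k$. By Nakayama's lemma, a perfect complex on a proper $R$-scheme is zero if its restriction to the closed fiber is zero.

\begin{thm}[{\cite[Thm.~A]{BOR20}}]\label{T:BOR}
Let $\cX\to\Spec R$ be smooth and projective with closed fiber $X$. Every semiorthogonal decomposition $\DCoh(X)=\langle\cA,\cB\rangle$ is the base change of an $R$-linear semiorthogonal decomposition $\Perf(\cX)=\langle\cA_R,\cB_R\rangle$.
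\end{thm}

The projection to $\cB_R$ has a kernel $\cP\in\Perf(\cX\times_R\cX)$, whose formation commutes with base change \cite{K11,BOR20}. For a prime $\fp\subset R$, let $\cB_\fp$ be the base change of $\cB_R$ to the geometric fiber over $\fp$. If $\cB$ is homologically trivial, then so is every $\cB_\fp$. This follows from \eqref{eq:HH} and Nakayama's lemma, applied to the perfect complex $\RHom(\cP,\cP\otimes q^*\omega_{\cX/R})$.

\begin{lem}\label{L:lift}
Let $\cY\to\Spec R$ be smooth and projective and let $\cW\subset\cY$ be a relative effective Cartier divisor, with closed fibers $W\subset Y$. Let $Q\in\Perf(Y)$ satisfy $\RHom(Q,Q(-W))=0$, and let $\cM\in\Perf(\cW)$ satisfy $\cM|_W\cong Q|_W$. Then there is $\cQ\in\Perf(\cY)$ with $\cQ|_Y\cong Q$ and $\cQ|_\cW\cong\cM$.
\end{lem}

\begin{proof}
By hypothesis, restriction is an isomorphism $\Ext^\bullet_Y(Q,Q)\to\Ext^\bullet_W(Q|_W,Q|_W)$. Let a subscript $n$ denote reduction modulo $\fm^n$. Suppose we have a deformation $Q_n$ of $Q$ to $\cY_n$ and an isomorphism $Q_n|_{\cW_n}\cong\cM_n$. The obstruction to extending $Q_n$ to $\cY_{n+1}$ lies in $\Ext^2(Q,Q)\otimes\fm^n/\fm^{n+1}$, and when it vanishes, $\Ext^1(Q,Q)\otimes\fm^n/\fm^{n+1}$ acts transitively on the extensions \cite[Thm.~3.1.1]{L06}. The same holds on $\cW$, and both the obstruction and the action are compatible with restriction. The obstruction restricts to zero because $\cM_{n+1}$ exists, so it is zero. Using the action, we can choose the extension $Q_{n+1}$ so that its restriction is isomorphic to $\cM_{n+1}$ as an extension of $\cM_n$.

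By the existence theorem for perfect complexes \cite[Prop.~3.6.1]{L06}, the $Q_n$ come from some $\cQ\in\Perf(\cY)$. By the theorem on formal functions, the compatible isomorphisms come from a morphism $\cQ|_\cW\to\cM$, and it is an isomorphism by Nakayama's lemma.
\end{proof}

\subsection{Families of anti-canonical blowups}

Let $M_0=\bP^9$ be the space of plane cubics, let $\cX_0=\bP^2\times M_0$, and let $\cE_0\subset\cX_0$ be the universal cubic. Inductively, put $M_{n+1}=\cE_n$ and let $\cX_{n+1}$ be the blowup of $\cX_n\times_{M_n}M_{n+1}$ along the tautological section. Let $\cE_{n+1}$ be the pullback of $\cE_n$ minus the exceptional divisor. Then $\cX_n\to M_n$ is a smooth projective family of surfaces, and $\cE_n$ is a relative effective Cartier divisor, anti-canonical on each fiber.

Every pair $(X,E)$, where $X$ is an $n$-fold iterated blowup of $\bP^2$ and $E\in|-K_X|$, occurs as a fiber. Indeed, if $f\colon X\to X'$ is the blowup of a point, then $E$ equals $f^*f_*E$ minus the exceptional curve, so the center lies on $f_*E$.

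\begin{lem}\label{L:codim}
The scheme $M_n$ is irreducible of dimension $n+9$. The locus over which the fiber of $\cE_n$ is not geometrically integral has codimension at least two.
\end{lem}

\begin{proof}
Blowing up a smooth point of the anti-canonical divisor does not change its isomorphism class. So each $M_{i+1}\to M_i$ is flat of relative dimension one, and its fibers over the locus of smooth cubics are irreducible. The first claim follows by induction.

The locus in the second claim is constructible. Non-integral cubics form a family of dimension $7$, and its preimage in $M_n$ has dimension $n+7$. If the cubic is integral but the final divisor is not, then the cubic is singular and some center is a singular point of the divisor. There are only finitely many choices for the first such center. So this part of the locus has dimension at most $8+(n-1)$.
\end{proof}

\section{Main result}\label{S:proof}

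\subsection{Subcategories supported on curves}

Pirozhkov classified the admissible subcategories supported on a $(-1)$-curve \cite{P23}, and proved that a one-dimensional support always has a component of negative canonical degree \cite{P25}. In our setting, Step~2 below recovers the latter fact. Subcategories supported on the exceptional locus of a birational morphism are the subject of the preprint \cite{Kri26}, which we do not use. In the next statement the support need not be contractible.

\begin{prop}\label{P:curves}
Let $X$ be a smooth projective surface and $\cB\subset\DCoh(X)$ a nonzero admissible subcategory. Suppose that $Z=\Supp\cB$ is not all of $X$, and that $K_X\cdot C\leq0$ for every irreducible curve $C\subset Z$. Then $\chi(G,G)\neq0$ for some $G\in\cB$. In particular, $\cB$ is not homologically trivial.
\end{prop}

\begin{proof}
The closed set $\Supp\cA$ contains $X\setminus Z$, so it equals $X$. By Lemma~\ref{L:support}(ii), the support of an object of $\cB$ has no isolated points. Hence $Z$ is a curve. For a component $C$ of $Z$, let $C^\circ$ be the set of points of $C$ at which the reduced curve $Z$ is smooth. Then $C\subset\Supp B_x$ for all $x\in C^\circ$. Put
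\[
d(x,y)=\sum_i\dim\Ext^i(B_x,\cO_y).
\]
This is the total dimension of the derived fiber of $P$ at $(x,y)$, so it is upper semicontinuous.

\smallskip
{\bf Step 1.} We claim that for $x\neq y$,
\begin{equation}\label{eq:count}
d(x,y)+d(y,x)=-K_X\cdot\sum_ic_1\big(\sExt^i(B_x,B_y)\big).
\end{equation}
Note that the sum has no signs.

Let $B\in\cB$ and $A\in\cA$. The sheaves $\sExt^i(B,A)$ are supported on a curve, so the local-to-global spectral sequence degenerates. Since $\RHom(B,A)=0$, each of these sheaves has no cohomology. In particular it is \emph{pure}, that is, it has no nonzero subsheaf of finite length. The maps $\sExt^i(B,\cO_y)\to\sExt^i(B,A_y)$ therefore vanish, and we obtain exact sequences
\[
0\to\sExt^{i-1}(B,A_y)\to\sExt^i(B,B_y)\to\sExt^i(B,\cO_y)\to0.
\]
Put $\cF=\sRHom(B_x,B_y)$, so that $\cF^\vee=\sRHom(B_y,B_x)$. The sequences give
\begin{equation}\label{eq:chi}
d(x,y)=\sum_i\chi\big(\cH^i(\cF)\big),\qquad d(y,x)=\sum_i\chi\big(\cH^i(\cF^\vee)\big).
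\end{equation}
They also show that the cohomology sheaves of $\cF$ are pure away from $y$, and those of $\cF^\vee$ are pure away from $x$.

A pure one-dimensional sheaf $H$ has $\sExt^m(H,\cO_X)=0$ for $m\neq1$, and $\sExt^1(H,\cO_X)$ is again pure. So wherever one of $\cF$, $\cF^\vee$ has pure cohomology, the other does too. As $x\neq y$, both have pure cohomology everywhere, and $\cH^{1-i}(\cF^\vee)=\sExt^1(\cH^i(\cF),\cO_X)$. Finally, Serre duality gives
\[
\chi\big(\sExt^1(H,\cO_X)\big)=-\chi(H\otimes\omega_X)=-\chi(H)-K_X\cdot c_1(H).
\]
Together with \eqref{eq:chi}, this proves \eqref{eq:count}.

\smallskip
{\bf Step 2.} If $x,y$ are distinct points of $C^\circ$ for some component $C$, the left side of \eqref{eq:count} is positive. So $Z$ has a component of negative canonical degree. From now on $C$ denotes such a component, $\eta$ its generic point, and $\varpi$ a uniformizer of $\cO_{X,\eta}$.

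Fix $x\in C^\circ$. Choose a smooth irreducible curve $\Gamma\not\subset Z$ which meets $C$ transversally at $x$, and a local parameter $t$ on $\Gamma$ at $x$. For $B\in\cB$ we have, functorially in $B$,
\[
\Hom(B,B_{\cO_\Gamma})=\Hom(B,\cO_\Gamma)=\bigoplus_{w\in\Gamma\cap Z}\sExt^0(B,\cO_\Gamma)_w.
\]
Since $\cB$ is idempotent complete, the summand with $w=x$ is represented by a direct summand $G_x$ of $B_{\cO_\Gamma}$. Multiplication by $t$ induces an endomorphism of $G_x$. It is nilpotent, because $\Hom(G_x,G_x)=\sExt^0(G_x,\cO_\Gamma)_x$ has finite length over $\cO_{\Gamma,x}$. The map $\cO_\Gamma(-x)\to\cO_\Gamma$ is an isomorphism away from $x$, and at $x$ it can be identified with $t$. Projecting it to $\cB$ gives a triangle
\begin{equation}\label{eq:G}
G_x\xrightarrow{\ t\ }G_x\to B_x\xrightarrow{+}.
\end{equation}

Consider the function $F\mapsto\sum_i(-1)^i\dim\sExt^i(F,\cO_\Gamma)_x$ on bounded complexes of finitely generated $\cO_{X,x}$-modules with cohomology supported on $C$. It is additive, and takes the value $-1$ on $\cO_{C,x}$ and $0$ on the residue field. Therefore
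\begin{equation}\label{eq:chiG}
\chi(G_x,G_x)=-\sum_i(-1)^i\length\cH^i(G_x)_\eta.
\end{equation}

\smallskip
{\bf Step 3.} For $x\in C^\circ$, the stalk of $B_x$ at $\eta$ decomposes as
\[
(B_x)_\eta\cong\bigoplus_{a=1}^{\mu(x)}\big(\cO_{X,\eta}/\varpi^{\lambda_a(x)}\big)[n_a(x)],\qquad\lambda_a(x)\geq1.
\]
It is nonzero, and by \eqref{eq:G} the alternating sum of the lengths of its cohomology is zero. Hence $\mu(x)\geq2$. For fixed $x$ and general $y\in C$ we have $d(x,y)=2\mu(x)$.

The function $d$ attains its minimum on a dense open subset of $C^\circ\times C^\circ$. Choose $x\neq y$ such that both $(x,y)$ and $(y,x)$ lie in this subset. Then $\mu(x)$ and $\mu(y)$ have a common value $\mu$, and $d(x,y)=d(y,x)=2\mu$. The modules $\cO_{X,\eta}/\varpi^\lambda$ and $\cO_{X,\eta}/\varpi^{\lambda'}$ have $\Hom$ and $\Ext^1$ both of length $\min(\lambda,\lambda')$. By hypothesis, every component of $Z$ contributes nonnegatively to the right side of \eqref{eq:count}. Keeping only the contribution of $C$, we find
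\[
4\mu\ \geq\ 2\sum_{a,b}\min\big(\lambda_a(x),\lambda_b(y)\big)\ \geq\ 2\mu^2.
\]
Thus $\mu=2$, and all four minima equal $1$. After exchanging $x$ and $y$ if necessary, we have $\lambda_1(x)=\lambda_2(x)=1$. So the cohomology of $(B_x)_\eta$ has total length two.

By \eqref{eq:G}, this total length is the sum of the lengths of the kernels and cokernels of $t$ on the modules $\cH^i(G_x)_\eta$. Since $t$ is nilpotent, each nonzero module contributes at least two. So exactly one of these modules is nonzero, and \eqref{eq:chiG} gives $\chi(G_x,G_x)\neq0$.
\end{proof}

\subsection{Twisting by line bundles on the divisor}

Let $X$ be a rational surface and $j\colon E\hookrightarrow X$ any anti-canonical divisor. For $L\in\Pic(E)$, a \emph{lift of $L$ to $\cB$} is a fully faithful DG functor $g\colon\cB\to\cB$ such that $j^*g(-)\cong j^*(-)\otimes L$ as DG functors $\cB\to\Perf(E)$.

\begin{prop}\label{P:lift}
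Suppose that $\cB\subset\DCoh(X)$ is homologically trivial.
\begin{enumerate}
\item[(i)] After base change to an algebraic closure $\Omega$ of $k((t))$, every $N\in\Pic^0(E)(k)$ has a lift to $\cB$.
\item[(ii)] If $g\colon\cB\to\DCoh(X)$ is a fully faithful DG functor, then the kernel $Q$ of $g\circ\pi$ satisfies $\RHom(Q,Q\otimes q^*\omega_X)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Identify $R=k[[t]]$ with the completed local ring of $\Pic^0(E)$ at the origin, and let $\cL$ be the pullback of the Poincar\'e bundle to $E_R$. By \eqref{eq:HH}, Lemma~\ref{L:lift} applies to $P$ and the divisor $(X\times E)_R\subset(X\times X)_R$. It gives a deformation $\cQ$ of $P$ whose restriction to $(X\times E)_R$ is $(P|_{X\times E})_R\otimes q^*\cL$.

Let $G$ and $G'$ be classical generators of $\cB$ and $\cA$. The complex $\RHom(\Phi_\cQ(G_R),G'_R)$ and the cone of
\[
\RHom(G_R,G_R)\to\RHom\big(\Phi_\cQ(G_R),\Phi_\cQ(G_R)\big)
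\]
are perfect over $R$. They vanish modulo $t$, since $\Phi_P$ is the identity on $\cB$, so they are zero. Hence $\Phi_{\cQ_\Omega}$ restricts to a fully faithful functor $\cB_\Omega\to\cB_\Omega$, which is a lift of $\cL_\Omega$.

The set of points of $\Pic^0(E)(\Omega)$ which have a lift to $\cB_\Omega$ is closed under products, since lifts can be composed. It is invariant under $\Aut(\Omega/k)$, and it contains the point $\cL_\Omega$, which is not defined over $k$. The points not defined over $k$ correspond to the $k$-embeddings of the function field of the curve $\Pic^0(E)$ into $\Omega$, so they form a single orbit of $\Aut(\Omega/k)$. Thus all of them have lifts. Finally, $N=\cL_\Omega\otimes(N\otimes\cL_\Omega^{-1})$ is a product of two such points.

(ii) Let $S_X$ and $S_\cB$ be the Serre functors, and let $g^!$ be the right adjoint of $g$, which exists because $\cB$ is smooth and proper. As $g$ is fully faithful, $g^!S_Xg\cong S_\cB$. In terms of morphisms of DG functors,
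\[
\RHom(Q,Q\otimes q^*\omega_X[2])\cong\RHom(g\pi,S_Xg\pi)\cong\RHom(\pi,S_\cB\pi).
\]
The right side does not depend on $g$. Taking $g$ to be the inclusion, we see from \eqref{eq:HH} that it is zero.
\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{T:main}
Let $X$ be a smooth projective surface with $H^0(X,\omega_X^\vee)\neq0$, such that $C^2\geq-2$ for every smooth rational curve $C\subset X$. Then every homologically trivial admissible subcategory $\cB\subset\DCoh(X)$ is zero.
\end{thm}

\begin{proof}
If $\omega_X$ is trivial, then $\DCoh(X)$ has no admissible subcategories other than zero and itself \cite{Br99}, and there is nothing to prove. Otherwise there is a nonzero anti-canonical divisor $j\colon E\hookrightarrow X$, and $X$ has Kodaira dimension $-\infty$.

\smallskip
{\bf Step 1.} Suppose that $X$ is rational and $E$ is integral. We run the first step of the proof in \cite{BK24}, and then apply Proposition~\ref{P:curves}.

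Enlarge $k$ so that it is uncountable. The map $z\mapsto\cO_E(z)$ is injective on the smooth locus of $E$, multiplication by $m\geq1$ on $\Pic(E)$ has finite fibers, and $\Pic(X)$ is countable. So there is a smooth point $z\in E$ such that no $\cO_E(mz)$ with $m\geq1$ comes from $\Pic(X)$. Theorem~\ref{T:twist} gives a triangle
\[
j^*B_z\to\cO_z\to T(\cO_z)\xrightarrow{+}.
\]
The object $T(\cO_z)$ is spherical. On an integral curve of arithmetic genus one, a spherical object is a shift of a simple vector bundle or of the structure sheaf of a smooth point \cite[Prop.~4.13]{BuK06}. Since $[B_z]=0$ in $K_0(X)$, the object $T(\cO_z)$ has rank zero and determinant $\cO_E(z)$. It is therefore a shift of $\cO_z$, and $\Supp B_z\cap E\subset\{z\}$.

By the choice of $z$, no curve on $X$ meets $E$ exactly in $\{z\}$. So if $B_z\neq0$, then $z$ is an isolated point of $\Supp B_z$, and $\cO_z\in\cB$ by Lemma~\ref{L:support}. This is impossible. Hence $z\notin\Supp\cB$. Every irreducible curve in $\Supp\cB$ is thus different from $E$, and has nonpositive canonical degree. Proposition~\ref{P:curves} gives $\cB=0$.

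\smallskip
{\bf Step 2.} Suppose that $X$ is not rational. Then there is a morphism $f\colon X\to Y$ to a smooth curve of positive genus, with general fiber $\bP^1$. Since $Y$ admits a finite morphism to an abelian variety, every admissible subcategory of $\DCoh(X)$ is closed under tensoring with $f^*\Perf(Y)$ \cite[Thm.~1.4]{P23b}.

Let $i$ be the inclusion of a smooth fiber, and let $B\in\cB$. Then $i_*i^*B\in\cB$. The complex $i^*B$ on $\bP^1$ is a direct sum of shifted sheaves, and $\cB$ contains no nonzero sheaf, so $i^*B=0$. Hence $\Supp\cB$ lies in the union of the singular fibers. Their components are smooth rational curves, so they have nonpositive canonical degree by hypothesis. Proposition~\ref{P:curves} gives $\cB=0$. This step does not use $E$.

\smallskip
{\bf Step 3.} We may now assume that $X$ is rational and has no integral anti-canonical divisor. We claim that $-K_X$ is nef. Let $C$ be an irreducible curve with $K_X\cdot C>0$. Then $C$ is a component of $E$, and by hypothesis it is not a smooth rational curve. So $h^0(K_X+C)=p_a(C)>0$. As $K_X+C\sim-(E-C)$, this forces $E=C$, which we have excluded.

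A weak del Pezzo surface has an integral anti-canonical divisor \cite{D80}, so $K_X^2=0$. It follows that $N=\omega_X^\vee|_E$ has degree zero on every component of $E$, that is, $N\in\Pic^0(E)$. We replace $k$ by the uncountable field $\Omega$ of Proposition~\ref{P:lift}, and fix a lift $g$ of $N$ to $\cB$.

The surface $X$ is an iterated blowup of $\bF_n$ for some $n\leq2$, and if $n=2$, the first center is off the negative section. Hence $X$ is a ninefold iterated blowup of $\bP^2$, and $(X,E)$ is the fiber over a point of $M_9$. Let $R$ be the completed local ring of $M_9$ at this point, and let $j\colon\cE\hookrightarrow\cX$ be the induced family over $R$. Write $\omega=\omega_{\cX/R}\cong\cO(-\cE)$. Extend the decomposition to $\Perf(\cX)=\langle\cA_R,\cB_R\rangle$ by Theorem~\ref{T:BOR}, with projection kernel $\cP$.

The map $\Spec R\to M_9$ is flat, so it sends primes of height at most one to points of codimension at most one. By Lemma~\ref{L:codim} and Step~1,
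\begin{equation}\label{eq:height}
\cB_\fp=0\quad\text{for every prime $\fp\subset R$ of height at most one.}
\end{equation}

\smallskip
{\bf Step 4.} Let $Q$ be the kernel of $g\circ\pi$. Then $Q|_{X\times E}\cong P|_{X\times E}\otimes q^*N$. By Proposition~\ref{P:lift}(ii) and Lemma~\ref{L:lift}, $Q$ extends to a perfect complex $\cQ$ on $\cX\times_R\cX$ such that $\cQ\otimes q^*\omega$ and $\cP$ have isomorphic restrictions to $\cX\times_R\cE$. By Nakayama's lemma, $\Phi_\cQ$ takes values in ${}^\perp\cA_R=\cB_R$. For $B\in\cB_R$ we obtain an isomorphism, natural in $B$,
\[
\phi\colon j^*\big(\Phi_\cQ(B)\otimes\omega\big)\xrightarrow{\ \sim\ }j^*B.
\]

Choose a closed point $x\in X$ that lies neither on $E$ nor on any of the countably many irreducible curves of negative self-intersection. Extend it to a section $\tilde x$ of $\cX\to\Spec R$. This section is disjoint from $\cE$. In the decomposition triangle
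\[
A[-1]\xrightarrow{\ \delta\ }B\to\cO_{\tilde x}\to A,\qquad A\in\cA_R,\quad B\in\cB_R,
\]
the map $j^*\delta$ is therefore an isomorphism.

Put $B'=\Phi_\cQ(B)\otimes\omega$. Then $\RHom(B',A\otimes\omega)=0$. By the relative form of \eqref{eq:restriction}, there is a morphism $\delta'\colon B'\to A[-1]$ with $j^*\delta'=(j^*\delta)^{-1}\circ\phi$. Define $V\in\Perf(\cX)$ by the triangle
\[
B'[1]\xrightarrow{\ \delta'[1]\ }A\to V\xrightarrow{+},
\]
and let $\psi$ be the composition $\cO_{\tilde x}\to A\to V$. The support of $V$ is disjoint from $\cE$. By \eqref{eq:height}, both $B$ and $B'$ vanish on the fiber over any prime of height at most one, so $\psi$ is an isomorphism on that fiber. In particular, $\Supp V$ meets $\tilde x$. As $\Supp V$ is closed, it contains $x$.

\smallskip
{\bf Step 5.} Let a subscript $0$ denote restriction to $X$. We claim that $V_0$ is a shift of $\cO_x$.

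First we compute the self-extensions of $V_0$. If $u\colon F_1\to F_2$ is a morphism with cone $F$, and $\RHom(F_2,F_1)=0$, then there is a long exact sequence
\[
\cdots\to\Ext^i(F,F)\to\Ext^i(F_1,F_1)\oplus\Ext^i(F_2,F_2)\xrightarrow{\ \rho\ }\Ext^i(F_1,F_2)\to\cdots
\]
with $\rho(f_1,f_2)=uf_1-f_2u$. Semiorthogonality and Serre duality give
\[
\RHom(B_0,A_0)=\RHom(A_0,B_0\otimes\omega_X)=0,\qquad
\RHom(A_0,B'_0)=\RHom(B'_0,A_0\otimes\omega_X)=0,
\]
because $B'_0=g(B_0)\otimes\omega_X$ with $g(B_0)\in\cB$. So the sequence applies both to $u=\delta_0$ and to $u=\delta'_0$. In both cases, \eqref{eq:restriction} shows that the target of $\rho$ can be computed on $E$.

Identify $j^*A_0[-1]$ and $j^*B'_0$ with $j^*B_0$ by means of $j^*\delta_0$ and $\phi$. Then both $\delta_0$ and $\delta'_0$ restrict to the identity. Identify $\Ext^i(B'_0,B'_0)$ with $\Ext^i(B_0,B_0)$ by the fully faithful functor $g(-)\otimes\omega_X$. By the naturality of $\phi$, both maps $\rho$ become, up to sign, the difference of restrictions
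\[
\Ext^i(A_0,A_0)\oplus\Ext^i(B_0,B_0)\to\Ext^i_E(j^*B_0,j^*B_0).
\]
Hence $\dim\Ext^i(V_0,V_0)=\dim\Ext^i(\cO_x,\cO_x)$ for all $i$.

In particular $V_0$ is indecomposable, so its support is connected. The support contains $x$ and is disjoint from $E$. If it is not $\{x\}$, then it contains an irreducible curve $\Gamma\ni x$, with $K_X\cdot\Gamma=0$ and $\Gamma^2\geq0$. By the Hodge index theorem, $\Gamma$ is numerically proportional to $K_X$. So $\Gamma^2=0$, and $\Gamma$ meets no other complete curve in $X\setminus E$, which gives $\Supp V_0=\Gamma$.

In either case, every nonzero cohomology sheaf $H$ of $V_0$ satisfies $H\otimes\omega_X\cong H$ and $\chi(H,H)=-c_1(H)^2=0$. Thus $\dim\Ext^1(H,H)=2\dim\Hom(H,H)\geq2$. On a surface, the $\Ext^1$ terms survive in the spectral sequence that computes $\Ext^\bullet(V_0,V_0)$ from the cohomology sheaves, as observed in \cite[Sect.~2]{BM01}. Therefore
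\[
\sum_i\dim\Ext^1\big(\cH^i(V_0),\cH^i(V_0)\big)\leq\dim\Ext^1(V_0,V_0)=2,
\]
and $V_0$ is a shift of a sheaf. The classes of $B_0$ and $B'_0$ in $K_0(X)$ are zero, so $[V_0]=[A_0]=[\cO_x]$. The sheaf therefore has finite support and length one. We conclude that $V_0\cong\cO_x[m]$ for some integer $m$.

\smallskip
{\bf Step 6.} The complex $R\Gamma(\cX,V)$ is perfect over $R$, and its closed fiber is $k[m]$. So it is isomorphic to $R[m]$, and $\psi$ induces a map $R\to R[m]$. By Step~4, this map is an isomorphism at every prime of height at most one. Hence $m=0$, and the map is multiplication by an element of $R$ which lies in no such prime. By Krull's principal ideal theorem, this element is a unit.

It follows that the composition $\psi_0\colon\cO_x\to A_0\to V_0\cong\cO_x$ is an isomorphism. So $\cO_x$ is a direct summand of $A_0$, and $\cO_x\in\cA$. Thus $\Supp\cB\neq X$. Since $-K_X$ is nef, Proposition~\ref{P:curves} gives $\cB=0$.
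\end{proof}

\subsection{The remaining anti-canonical surfaces}

A curve of positive canonical degree obstructs the argument in two places. It can contribute negatively to \eqref{eq:count}, and it prevents $\omega_X^\vee|_E$ from lying in $\Pic^0(E)$. The following weaker statement holds with no condition on curves.

\begin{thm}\label{T:negative}
Let $X$ be a smooth projective surface with $H^0(X,\omega_X^\vee)\neq0$, and let $\cB\subset\DCoh(X)$ be a nonzero homologically trivial admissible subcategory. Then $HH^{-1}(\cB)\neq0$.
\end{thm}

\begin{proof}
As before, $\omega_X$ is nontrivial and $X$ has Kodaira dimension $-\infty$. Pullback along a blowup is an admissible embedding, so we may replace $X$ by a blowup. We first arrange that $X$ is the closed fiber of a smooth projective family over $R=k[[t]]$ whose geometric generic fiber has no nonzero homologically trivial admissible subcategories.

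Suppose that $X$ is rational, and let $E\in|-K_X|$. If $X$ is not an iterated blowup of $\bP^2$, choose a birational morphism $X\to\bF_n$. The image of $E$ is anti-canonical, so it is not supported on the negative section. Blow up a point of $E$ at which $X\to\bF_n$ is a local isomorphism, and whose image is off the negative section if $n>0$. The new surface has an anti-canonical divisor and a birational morphism to $\bF_{|n-1|}$. By repeating this, we may assume that $X$ is an iterated blowup of $\bP^2$. Then $(X,E)$ is a fiber over some $M_n$. By Lemma~\ref{L:codim}, there is an arc $\Spec R\to M_n$ through this point whose generic fiber has a geometrically integral anti-canonical divisor. Step~1 of the proof of Theorem~\ref{T:main} applies to the geometric generic fiber.

If $X$ is not rational, then it is an iterated blowup of a $\bP^1$-bundle over a curve of positive genus. Iterated blowups of a given length of this bundle are parametrized by an irreducible variety. So we can deform $X$ to a blowup at points lying on distinct fibers. The singular fibers of that surface consist of $(-1)$-curves, and Step~2 of the same proof applies.

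Now extend $\cB$ over $R$ by Theorem~\ref{T:BOR}, with projection kernel $\cP$. The geometric generic fiber of $\cB_R$ is homologically trivial, hence zero. So the perfect complex $H=\RHom(\cP,\cP)$ has torsion cohomology. The identity of $\cP$ is a nonzero element of $H^0(H)$, so $t$ has a nonzero kernel on $H^0(H)$. This kernel is a quotient of $H^{-1}(H\otimes_Rk)$, which is $HH^{-1}(\cB)$ by \eqref{eq:HH}.
\end{proof}

\begin{rem}
The proof shows that a phantom on an anti-canonical surface would deform to the zero category, possibly after a blowup. To prove the conjecture of \cite{BK24} for all anti-canonical surfaces, it would therefore suffice to know that a nonzero admissible subcategory remains nonzero under small deformations of a surface. This is the case of surfaces of the openness question raised in \cite{BOR20}.
\end{rem}

\end{document}
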